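\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\one{{\bf 1}}
\def\cL{{\cal L}}
\def\cA{{\cal A}}
\def\bA{\mathbb{A}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\title{Modular lattices and non-discrete affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirai characterized simplicial affine buildings of type A as uniform modular lattices.
We extend this theorem from $\ZZ$ to every totally ordered abelian group $\Lambda$,
by showing that affine $\Lambda$-buildings of type A are equivalent to
a simply defined class of modular lattices with a $\Lambda$-action.
We also show that uniformity follows from a condition on dimension.
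Complete Euclidean buildings of type A are exactly the complete modular $\RR$-lattices
whose Goldie dimension is finite and the same at every element.
A parallel criterion weakens the hypothesis of Hirai's theorem in the discrete case.
\end{abstract}

Keywords: Modular lattice, affine $\Lambda$-building, Euclidean building of type A

\section{Introduction}

The buildings of Tits~\cite{Tits} and Bruhat and Tits~\cite{BT} can, in type A,
be recognized from an order relation.
In the spherical case the relevant posets are the complemented modular lattices of finite rank.
The affine case is due to Hirai.
A modular lattice whose intervals have finite rank is {\em uniform}
if the map sending $x$ to the join $(x)^+$ of its covers is defined and is an automorphism.

\begin{Thm}[\cite{Hirai}]\label{thm:hirai}
Uniform modular lattices are equivalent to simplicial affine buildings of type A.
\end{Thm}

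Many affine buildings are not simplicial.
Examples are $\RR$-trees, the buildings of ${\rm GL}_n$ over non-discretely valued fields~\cite{BT,Parreau},
and the asymptotic cones of symmetric spaces~\cite{KL}.
Their common framework is Bennett's theory of {\em affine $\Lambda$-buildings}~\cite{Bennett},
where $\Lambda$ is a totally ordered abelian group.
The ordered sets attached to these spaces usually have no covering pairs,
so neither the definition above nor an induction on rank is available.

We extend Theorem~\ref{thm:hirai} to every $\Lambda$.
A {\em $\Lambda$-lattice} is a lattice with an action $x\mapsto x+\lambda$ of $\Lambda$
such that, for all $x,y$, the relation $y\preceq x+\lambda$ holds exactly
for $\lambda$ at least some $\delta(x,y)\in\Lambda$.
Covers are replaced by {\em segments}, the intervals $[x,p]$ on which $\delta(x,\cdot)$ is injective.
A modular $\Lambda$-lattice is {\em $\Lambda$-uniform} if each $x+\lambda$ $(\lambda>0)$
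is a finite join of segments starting at $x$, and each segment extends to a ray.

\begin{Thm}\label{thm:main}
Let $\Lambda$ be a nonzero totally ordered abelian group and $n\geq 2$.
Then $\cL\mapsto\cL/\Lambda$ induces a bijection between the isomorphism classes of
$\Lambda$-uniform modular lattices of uniform-rank $n$ and those of
affine $\Lambda$-buildings of type $A_{n-1}$ with maximal atlas.
Moreover, the atlas of every such building lies in a unique maximal one.
\end{Thm}

The two directions are Theorems~\ref{thm:main1} and~\ref{thm:main2}.
For $\Lambda=\ZZ$ we recover the lattices of Theorem~\ref{thm:hirai},
and $\cL/\ZZ$ is the vertex set of Hirai's complex.
For $\Lambda=\RR$ the definition reduces to one condition:
each $x+1$ is a finite join of elements $p$ for which $[x,p]$ is a chain.
The axiom on rays is redundant exactly when $\Lambda$ has countable cofinality.

Our second result replaces uniformity by a condition in which the action does not occur.
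The {\em degree} of $x$ is the largest number of independent elements strictly above $x$,
that is, the Goldie dimension of $\{y\mid y\succeq x\}$.
A lattice is {\em $n$-regular} if all elements have degree $n$.
An $\RR$-lattice is {\em complete} if it is complete for the metric $\max(\delta(x,y),\delta(y,x))$.

\begin{Thm}\label{thm:regular}
Let $n\geq 2$.
\begin{itemize}
\item[{\rm (1)}] A complete modular $\RR$-lattice is $\RR$-uniform of uniform-rank $n$
if and only if it is $n$-regular.
Hence complete $n$-regular modular $\RR$-lattices are equivalent to
complete Euclidean buildings of type $A_{n-1}$ with maximal atlas.
\item[{\rm (2)}] A modular lattice whose intervals have finite rank is uniform of uniform-rank $n$
if and only if it is $n$-regular and has an automorphism $\varphi$,
with $x\prec\varphi(x)$ for all $x$, whose orbits are cofinal.
\end{itemize}
\end{Thm}

In (2), $\varphi$ is not required to be the map $x\mapsto(x)^+$.
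Thus (2) identifies Hirai's lattices among the modular lattices with cofinal $\ZZ$-action
considered by Abels~\cite{Abels}.

The notions of segment, ray, frame and skeleton, and the construction of a lattice
from a building by adding a height coordinate, are adapted from~\cite{Hirai}.
Splitting off a longest segment (Lemma~\ref{lem:two}) is the classical method for
primary lattices of finite rank; see J\'onsson and Monk~\cite{JM}.
Dietzel~\cite{Dietzel} used primary lattices to coordinatize modular Garside-like groups,
and Hirai~\cite{HiraiSemi} extended his theorem to semimodular lattices and integer-valued valuated matroids.
All of these works assume that intervals have finite rank.
Lattices with a cofinal $\RR$-action, and the metric above, appear in Haettel~\cite{Haettel},
who proved that they give injective metric spaces under a completeness assumption.
For $\Lambda=\RR$ the existence of a maximal atlas is known~\cite{Parreau}.
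We know of no earlier lattice-theoretic characterization of non-discrete buildings.

Section~\ref{sec:pre} collects the facts we need on lattices and buildings.
Section~\ref{sec:uniform} defines $\Lambda$-uniform modular lattices and proves both theorems.
Section~\ref{sec:remarks} shows that the hypotheses cannot be dropped.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
Throughout, $\Lambda$ is a nonzero totally ordered abelian group and
$\Lambda_+=\{t\in\Lambda\mid t\geq0\}$.
We call $\Lambda$ {\em dense} if it has no least positive element.
It has {\em countable cofinality} if it has a countable subset that is unbounded above.
Put $[n]=\{1,\dots,n\}$.
For $I\subseteq[n]$, the vector $t\one_I\in\Lambda^n$ has entry $t$ on $I$ and $0$ elsewhere.
We abbreviate $te_i=t\one_{\{i\}}$ and $t\one=t\one_{[n]}$, and put $s(z)=\sum_iz_i$.
The set $\Lambda^n$ is a lattice under the componentwise order.

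\subsection{Modular lattices}
Lattices are nonempty, and no chain condition is assumed.
We use the following standard facts on modular lattices; see~\cite{Birkhoff,Gratzer}.
\begin{itemize}
\item[(m1)] The map $u\mapsto u\vee p$ is an isomorphism $[p\wedge q,q]\to[p,p\vee q]$.
These two intervals are called {\em transposes} of each other.
\item[(m2)] Two finite chains with the same ends have refinements whose steps can be paired
so that paired steps are connected by a sequence of transpositions.
\item[(m3)] Elements $p_1,\dots,p_k\succeq x$ are {\em independent} over $x$ if
$(p_1\vee\dots\vee p_{i-1})\wedge p_i=x$ for $i\geq2$.
This does not depend on their order, and in this case
$(u_i)\mapsto\bigvee_iu_i$ is a lattice embedding of $\prod_i[x,p_i]$.
\item[(m4)] In finite rank, the top is a join of atoms if and only if the bottom is a meet of coatoms.
\end{itemize}
A {\em valuation} on a lattice is a strictly increasing map $v$ into $\Lambda$ with
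$v(x)+v(y)=v(x\wedge y)+v(x\vee y)$. It allows rank comparison:
\begin{itemize}
\item[(rc)] If $x\preceq y$ and $v(x)=v(y)$, then $x=y$.
\end{itemize}
Applying (rc) to the two sides of the modular law shows that a lattice with a valuation is modular.
For $p_i\succeq x$ we have $v(\bigvee_ip_i)-v(x)\leq\sum_i(v(p_i)-v(x))$,
with equality exactly when the $p_i$ are independent over $x$.

\subsection{Affine $\Lambda$-buildings of type A}
Let $n\geq2$ and $\bA=\Lambda^n/\Lambda\one$. We denote points of $\bA$ by representatives.
Let $W$ be the group generated by the translations and the permutations of coordinates,
and let $w_0$ reverse the coordinates.
A {\em half-apartment} is a set $\{z\mid z_i-z_j\leq c\}$ with $i\ne j$ and $c\in\Lambda$.
A finite intersection of half-apartments is {\em closed convex}. For $\epsilon>0$ put
\[
C=\{z\in\bA\mid z_1\geq\dots\geq z_n\},\qquad C_\epsilon=\{z\in C\mid z_1-z_n\leq\epsilon\}.
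\]

Let $X$ be a nonempty set with an {\em atlas} $\cA$, a set of injections $\bA\to X$ called {\em charts}.
Their images are {\em apartments}.
A {\em sector} at $x$ is a restriction $f|_C$ with $f\in\cA$ and $f(0)=x$; we use the same word for its image.
Two sectors have the same {\em germ} if they agree on some $C_\epsilon$.
A set contains the germ of $f|_C$ if it contains some $f(C_\epsilon)$.
The germs of $f|_C$ and $(f\circ w_0)|_C$ are called {\em opposite}.
The pair $(X,\cA)$ is an {\em affine $\Lambda$-building of type $A_{n-1}$} if the following hold.
\begin{itemize}
\item[(A1)] If $f\in\cA$ and $w\in W$, then $f\circ w\in\cA$.
\item[(A2)] If the images of $f,g\in\cA$ meet, then $f^{-1}(g(\bA))$ is closed convex,
and $f=g\circ w$ on this set for some $w\in W$.
\item[(A3)] Any two points lie in an apartment.
\item[(GG)] Any two germs at the same point lie in an apartment.
\item[(CO)] Two sectors at the same point with opposite germs lie in a unique apartment.
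\end{itemize}
Axioms (GG) and (CO) are due to Parreau~\cite{Parreau}.
The literature usually takes $\Lambda$ divisible.
In that case Bennett and Schwer~\cite[Theorem 3.3]{BS} proved that, given (A1)--(A3),
these two axioms are equivalent to the remaining axioms (A4)--(A6) of Bennett's definition.
For non-divisible $\Lambda$ we take the list above as the definition.
A building defined with a smaller translation group is included by closing its atlas under $W$.
An isomorphism is a bijection carrying atlas onto atlas.
For $\Lambda=\RR$ we speak of {\em Euclidean buildings}; they carry the metric that is Euclidean on each apartment.

The next lemma is known for divisible $\Lambda$~\cite{Parreau,BS}.
We prove it because we need it for all $\Lambda$.

\begin{Lem}\label{lem:building}
Let $\mu$ be a germ at a point $x$ of a building.
\begin{itemize}
\item[{\rm (1)}] Every apartment through $x$ contains a sector at $x$ with germ opposite to $\mu$.
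\item[{\rm (2)}] Every sector at $x$, and hence every point, lies in an apartment containing $\mu$.
\item[{\rm (3)}] Let $g\in\cA$, $z\in\bA$, $i\in[n]$ and $\lambda>0$.
There are $0=t_0<\dots<t_m=\lambda$ such that, for each $k$, some apartment contains
$\mu$, $g(z+t_{k-1}e_i)$ and $g(z+t_ke_i)$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). The germs at $x$ are the chambers of a spherical building whose apartments come from the apartments through $x$.
Indeed, (GG) puts two chambers in an apartment,
and the map $w$ of (A2) gives an isomorphism of two apartments fixing their intersection.
In a given apartment, a chamber at maximal gallery distance from $\mu$ is opposite to $\mu$.

(2). Let $S$ be a sector at $x$.
By (GG) there is a chart $f$ that agrees with $S$ on some $C_\epsilon$ and whose image contains $\mu$.
By (CO), some apartment $F$ contains $S$ and $f(-C)$.
A half-apartment containing $C_\epsilon\cup(-C_\epsilon)$ contains every $z$ with
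$\max_iz_i-\min_iz_i\leq\epsilon$. So $F$ contains $\mu$ by (A2).

(3). We first cover $G=g(\bA)$ by finitely many apartments through $x$.
For $y\in G$, take a sector at $y$ containing $x$,
and by (1) a sector $S_y\subseteq G$ at $y$ with opposite germ.
By (CO) both lie in an apartment $F_y$.
It has a chart $f$ with $f|_C=S_y$ and $x=f(-u)$ for some $u\in C$.
Suppose that $S_{y'}$ is a translate of $S_y$ in $G$.
Then $F_{y'}$ contains $x$ and $f(u'+C)$ for some $u'$.
A half-apartment containing $u'+C$ is given by $z_j-z_l\leq c$ with $j>l$.
If it contains $-u$, it therefore contains $-u+C$, and in particular $0$.
Thus $y\in F_{y'}$ by (A2).
There are $n!$ classes of sectors of $G$ up to translation, so $n!$ of the $F_y$ cover $G$.

Each $F_y$ is a union of $n!$ sectors at $x$.
By (2), $G$ is covered by finitely many apartments containing $\mu$.
By (A2), each of them contains $g(z+te_i)$ for a set of $t\in[0,\lambda]$ that is empty or a closed interval.
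Let the $t_k$ be the endpoints of these intervals.
If some $t$ satisfies $t_{k-1}<t<t_k$, an interval containing $t$ contains $t_{k-1}$ and $t_k$, as required.

Otherwise $\eta=t_k-t_{k-1}$ is the least positive element of $\Lambda$.
Then $y=g(z+t_{k-1}e_i)$ and $y'=g(z+t_ke_i)$ lie in the image of $C_\eta$ under a sector at $y$.
By (2), applied at $y$, there is a chart $f$ with $x=f(0)$, $y=f(u)$ and $y'=f(u+\eta e_j)$ for some $u,j$.
After a permutation, $u\in C$ and $j$ is the first index at which $u$ takes the value $u_j$.
Then $u+\eta e_j\in C$. So $y$ and $y'$ lie in one sector at $x$, and (2) applies.
\end{proof}

\section{$\Lambda$-uniform modular lattices}\label{sec:uniform}

A {\em $\Lambda$-lattice} is a lattice $\cL$ with an action $x\mapsto x+\lambda$ of $\Lambda$ by automorphisms,
for which there is a map $\delta:\cL\times\cL\to\Lambda$ satisfying
\begin{equation}\label{eqn:D}
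y\preceq x+\lambda\iff\delta(x,y)\leq\lambda .
\end{equation}
Isomorphisms are required to respect the action.
A $\ZZ$-lattice is the same as a lattice with an automorphism $\varphi$ as in Theorem~\ref{thm:regular}~(2).

An interval $[x,p]$ is a {\em segment} if $\delta(x,\cdot)$ is injective on it.
We then also call $p$ an {\em $x$-segment}, of {\em length} $\delta(x,p)$.
An {\em $x$-ray} is an increasing map $a:\Lambda_+\to\cL$ such that $a(t)$ is an $x$-segment of length $t$.
A modular $\Lambda$-lattice is {\em $\Lambda$-uniform} if:
\begin{itemize}
\item[(U1)] For all $x$ and $\lambda>0$, the element $x+\lambda$ is a join of finitely many $x$-segments.
\item[(U2)] Every $x$-segment lies on an $x$-ray.
\end{itemize}

\begin{Ex}
The lattice $\Lambda^n$ with $z+\lambda:=z+\lambda\one$ is $\Lambda$-uniform.
Here $\delta(z,w)=\max_i(w_i-z_i)$, and the $z$-segments are the points $z+te_i$ with $t\geq0$.
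\end{Ex}

\begin{Ex}
Let $K$ be a field with value group $\Lambda$ and valuation ring $R$.
The finitely generated $R$-submodules spanning $K^n$ form a modular lattice.
Put $M+\lambda:=c^{-1}M$, where $c\in K$ has value $\lambda$.
The $M$-segments are the modules $M+Ru$ with $u\in K^n$, and the lattice is $\Lambda$-uniform.
Its orbit set is Bennett's building of ${\rm SL}_n(K)$~\cite{Bennett}.
\end{Ex}

\subsection{Segments, frames and skeletons}\label{subsec:segments}
Let $\cL$ be a modular $\Lambda$-lattice.
By (\ref{eqn:D}), $\delta$ is decreasing in its first argument and increasing in its second, and the following hold.
\begin{itemize}
\item[(d1)] $\delta(x,z)\leq\delta(x,y)+\delta(y,z)$, \ $\delta(x,x)=0$, \ and
$\delta(x,y+\lambda)=\delta(x-\lambda,y)=\delta(x,y)+\lambda$.
\item[(d2)] $\delta(x,y\vee z)=\max(\delta(x,y),\delta(x,z))$ and
$\delta(x\wedge y,z)=\max(\delta(x,z),\delta(y,z))$.
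In particular, $\delta(x\wedge y,y)=\delta(x,x\vee y)=\max(\delta(x,y),0)$.
\item[(d3)] Let $\epsilon>0$. If $y\preceq x\vee(y-\epsilon)$ or $y\wedge(x+\epsilon)\preceq x$, then $y\preceq x$.
\end{itemize}
Rule (d3) plays the role of Nakayama's lemma.
It holds because either hypothesis gives $\delta(x,y)\leq\max(\delta(x,y)-\epsilon,0)$.

When $x$ is understood, we write $p|_t=p\wedge(x+t)$ for $p\succeq x$ and $t\geq0$.
Let $p$ be an $x$-segment of length $\ell$, and let $0\leq t\leq\ell$.
Then $\delta(p|_t,p)=\ell-t$ by (d2), so $\delta(x,p|_t)=t$ by (d1).
Hence $[x,p]$ is the chain of the elements $p|_t$, and $\delta(p|_{t'},p|_t)=t-t'$ for $t'\leq t$.
In particular, subintervals of segments are segments.
By (d2), the isomorphism in (m1) preserves $\delta$ on comparable pairs,
so transposition preserves segments and their lengths.
It follows that $[x\vee u,p\vee u]$ and $[x\wedge u,p\wedge u]$ are segments for every $u$,
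since they are transposes of subintervals of $[x,p]$.

\begin{Lem}\label{lem:trunc}
Let $p_1,\dots,p_k\succeq x$.
\begin{itemize}
\item[{\rm (1)}] If the $p_i$ are independent over $x$, then $(\bigvee_ip_i)|_t=\bigvee_i(p_i|_t)$ for all $t\geq0$.
\item[{\rm (2)}] If the $p_i|_\epsilon$ are independent over $x$ for some $\epsilon>0$, then so are the $p_i$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). By induction we may take $k=2$. Put $u=(p_1\vee p_2)|_t$,
$u_1=(u\vee p_2)\wedge p_1$ and $u_2=(u\vee p_1)\wedge p_2$.
Modularity gives $u_1\vee u_2=(u\vee p_2)\wedge(u\vee p_1)\wedge(p_1\vee p_2)\succeq u$.
Since $u_1\wedge p_2=x$, we have
$\delta(x,u_1)=\delta(p_2,p_2\vee u_1)\leq\delta(p_2,p_2\vee u)\leq t$.
So $u_1\preceq p_1|_t$, and likewise $u_2\preceq p_2|_t$.
The reverse inequality is clear.

(2). By induction, $p_1,\dots,p_{k-1}$ are independent. Let $q$ be their join.
By (1), $(q\wedge p_k)|_\epsilon=q|_\epsilon\wedge p_k|_\epsilon=x$. Hence $q\wedge p_k=x$ by (d3).
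\end{proof}

\begin{Lem}\label{lem:criterion}
Let $v$ be a valuation with $\delta(p,q)\leq v(q)-v(p)$ for all $p\preceq q$.
If $x\preceq y$ and $\delta(x,y)=v(y)-v(x)$, then $[x,y]$ is a segment.
\end{Lem}
\begin{proof}
The triangle inequality forces $\delta(x,u)=v(u)-v(x)$ for all $u\in[x,y]$.
If $\delta(x,u)=\delta(x,u')$, then $\delta(x,u\vee u')$ has the same value.
So $u=u\vee u'=u'$ by (rc).
\end{proof}

We now construct a valuation.
A {\em subdivision} of $[x,y]$ with $m$ steps is a chain $x=x_0\preceq\dots\preceq x_m=y$
in which every $[x_{i-1},x_i]$ is a segment.
Each subinterval $[p,q]$ then has the subdivision $((p\vee x_i)\wedge q)_i$.
If $y$ is a join of $m$ $x$-segments, the partial joins form a subdivision with $m$ steps.
Thus (U1) implies:
\begin{itemize}
\item[(U0)] Every interval has a subdivision.
\end{itemize}
Assume (U0), and let $r[x,y]$ be the sum of the lengths in a subdivision of $[x,y]$.
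This is well defined by (m2).
It is additive along chains, and invariant under transposition and under the action.
Hence there is a valuation $v$, unique up to a constant, with $r[x,y]=v(y)-v(x)$.
If $[p,q]$ lies in an interval that has a subdivision with $m$ steps, then
\begin{equation}\label{eqn:bound}
\delta(p,q)\leq r[p,q]\leq m\,\delta(p,q).
\end{equation}
By invariance, $N(\lambda):=v(x+\lambda)-v(x)$ takes the same value at comparable elements $x$,
and hence at all elements. The map $N$ is additive.

\begin{Lem}\label{lem:rank}
Assume {\rm (U0)}. Let $\lambda>0$, and let $x+\lambda$ be an irredundant join of $x$-segments $p_1,\dots,p_m$.
Then the $p_i$ are independent and have length $\lambda$,
and $N(\epsilon)=m\epsilon$ for $0\leq\epsilon\leq\lambda$.
\end{Lem}
\begin{proof}
Put $y=x+\lambda$, $b_i=x\vee\bigvee_{j\neq i}p_j$ and $d_i=\delta(b_i,y)$. Then $0<d_i\leq\lambda$.
Let $0<\epsilon\leq\min_id_i$.
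If $t=\delta(b_i\vee(y-\epsilon),y)$ were less than $\epsilon$, then
$y\preceq(b_i+t)\vee(y-(\epsilon-t))$, and (d3) would give $d_i\leq t<\epsilon$.
So $t\geq\epsilon$. Since $y=b_i\vee p_i$, this means $\delta(b_i\vee(y-\epsilon),p_i)\geq\epsilon$.
Consequently each step of the chain $(y-\epsilon)\vee p_1\vee\dots\vee p_i$ $(0\leq i\leq m)$ has $\delta\geq\epsilon$.
Thus $N(\epsilon)\geq m\epsilon$, and equality holds by (\ref{eqn:bound}).

Suppose that $d_i<\lambda$ for some $i$, and choose $\epsilon$ as above with $\epsilon\leq\lambda-d_i$.
Then $x+\epsilon\preceq y-d_i\preceq b_i$.
As $[x,b_i]$ has a subdivision with $m-1$ steps, (\ref{eqn:bound}) gives $N(\epsilon)\leq(m-1)\epsilon$,
a contradiction. So all $d_i$ equal $\lambda$, and the formula for $N$ follows.
Finally, $m\lambda=r[x,y]\leq\sum_ir[x,p_i]\leq m\lambda$, which gives the remaining assertions.
\end{proof}

Now let $\cL$ be $\Lambda$-uniform.
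Comparing $N(\epsilon)$ for small $\epsilon$ shows that the number $m$ in Lemma~\ref{lem:rank}
does not depend on $x$, $\lambda$ or the segments.
We denote it by $n$ and call it the {\em uniform-rank}. Thus
\begin{equation}\label{eqn:shift}
v(x+\lambda)=v(x)+n\lambda\qquad(\lambda\in\Lambda).
\end{equation}
Moreover, $\cL$ is $n$-regular.
Indeed, $k$ independent elements strictly above $x$ dominate $k$ independent $x$-segments
of some common length $\epsilon>0$, and then $k\epsilon\leq r[x,x+\epsilon]=n\epsilon$.

A {\em frame} at $x$ is a family of $x$-rays $a_1,\dots,a_n$ such that the $a_i(t)$ are independent for some $t>0$.
By Lemma~\ref{lem:trunc} they are then independent for all $t$.
A {\em skeleton} is a lattice embedding $\alpha:\Lambda^n\to\cL$ with
$\alpha(z+\lambda\one)=\alpha(z)+\lambda$.

\begin{Lem}\label{lem:skeleton}
\begin{itemize}
\item[{\rm (1)}] The formula $a_i(t)=\alpha(te_i)$ gives a bijection between skeletons and frames.
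Moreover, $v(\alpha(z))=v(\alpha(0))+s(z)$.
\item[{\rm (2)}] If $p_1,\dots,p_k$ are independent $x$-segments of positive lengths $\ell_i$,
there is a skeleton $\alpha$ with $\alpha(0)=x$ and $\alpha(\ell_ie_i)=p_i$ for $i\leq k$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). For a frame at $x$, the map $\alpha(z)=\bigvee_ia_i(z_i)$ embeds $\Lambda_+^n$ by (m3),
and $r[x,\alpha(z)]=s(z)$.
For $t\geq0$ we have $\alpha(z+t\one)\preceq\alpha(z)+t$, with equality by (\ref{eqn:shift}) and (rc).
So $\alpha$ extends uniquely to a skeleton.
Conversely, let $\alpha$ be a skeleton, $x=\alpha(0)$ and $t>0$.
The elements $\alpha(te_i)$ are independent with join $x+t$, and $\delta(x,\alpha(te_i))=t$.
So the $n$ numbers $r[x,\alpha(te_i)]\geq t$ have sum $nt$.
All of them equal $t$, and Lemma~\ref{lem:criterion} applies.

(2). Extend each $p_i$ to a ray $a_i$. These rays are independent by Lemma~\ref{lem:trunc}~(2).
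Suppose that $k<n$. Fix $\lambda>0$, put $q=x\vee\bigvee_ia_i(\lambda)$,
and write $x+\lambda$ as a join of independent $x$-segments $c_j$.
If $q\wedge c_j\neq x$ for all $j$, then all $c_j|_\epsilon$ lie below $q$ for small $\epsilon>0$.
Lemma~\ref{lem:trunc}~(1) then gives $x+\epsilon\preceq q|_\epsilon$, so $n\epsilon\leq k\epsilon$, which is false.
Hence some $c_j$ can be added to the family. Repeating this yields a frame.
\end{proof}

\subsection{$\Lambda$-uniform modular lattices $\Rightarrow$ affine $\Lambda$-buildings}
Let $\cL$ be $\Lambda$-uniform of uniform-rank $n\geq2$.
Each skeleton induces an injection $\bA\to\cL/\Lambda$. Let $\cA(\cL)$ be the set of these maps.

\begin{Thm}\label{thm:main1}
The pair $(\cL/\Lambda,\cA(\cL))$ is an affine $\Lambda$-building of type $A_{n-1}$.
\end{Thm}

We prove one lemma for each of (A3), (A2), (GG) and (CO).

\begin{Lem}\label{lem:two}
Every $y\succeq x$ is a join of independent $x$-segments.
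Hence any two elements of $\cL$ lie in a skeleton.
\end{Lem}
\begin{proof}
Let $\lambda=\delta(x,y)>0$. By (U1), $y$ is a finite join of $(y-\lambda)$-segments $c_i$.
Since $y-\lambda\preceq x$, it is the join of the $x$-segments $x\vee c_i$.
By (d2), one of these, say $p$, has length $\lambda$.
Take a skeleton with $\alpha(0)=x$ and $\alpha(\lambda e_1)=p$.
Then $h=\alpha(\lambda\one-\lambda e_1)$ is a complement of $p$ in $[x,x+\lambda]$.
Modularity gives $y=p\vee(h\wedge y)$, and $p\wedge(h\wedge y)=x$.
Repeat with $h\wedge y$ in place of $y$.
The segments produced are independent, so the process stops after at most $n$ steps.
For the last assertion, translate one element so that it lies above the other, and use Lemma~\ref{lem:skeleton}~(2).
\end{proof}

In the next three lemmas, $\alpha$ and $\beta$ are skeletons with $\alpha(0)=\beta(0)=x$.

\begin{Lem}\label{lem:overlap}
After a permutation of the coordinates of $\beta$, there are $c_{ij}\in\Lambda_+\cup\{\infty\}$ such that
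$\alpha(z)=\beta(w)$ if and only if $w=z$ and $z_j-z_i\leq c_{ij}$ for all $i,j$.
\end{Lem}
\begin{proof}
Put $h_i(t)=\alpha(t\one-te_i)$ and $b_j(t)=\beta(te_j)$.
For fixed $i,j$, write $h_i(t)\wedge b_j(t)=b_j(\gamma(t))$.
Meeting with $x+t'$ gives $\gamma(t')=\min(t',\gamma(t))$ for $0\leq t'\leq t$.
Hence $\gamma(t)=\min(t,c_{ij})$ for a constant $c_{ij}\in\Lambda_+\cup\{\infty\}$. We claim that
\begin{equation}\label{eqn:compare}
\beta(w)\preceq\alpha(z)\iff w_j-z_i\leq c_{ij}\ \mbox{ for all }i,j.
\end{equation}
After a translation, all entries of $z$ and $w$ lie in some $[0,T]$.
Then $\beta(w)=\bigvee_jb_j(w_j)\preceq x+T$ and $\alpha(z)=(x+T)\wedge\bigwedge_i(h_i(T)+z_i)$.
So the left side of (\ref{eqn:compare}) says that $\delta(h_i(T),b_j(w_j))\leq z_i$ for all $i,j$.
We have $h_i(T)\wedge b_j(w_j)=b_j(\min(w_j,c_{ij}))$ and $z_i\geq0$, so (d2) proves the claim.

Choose $\epsilon>0$ at most every positive $c_{ij}$.
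For $I\subseteq[n]$, let $J$ be the set of $j$ with $c_{ij}=0$ for some $i\in I$.
By (\ref{eqn:compare}), $\beta(\epsilon\one_{[n]\setminus J})\preceq\alpha(\epsilon\one_{[n]\setminus I})$.
Comparing values of $v$ gives $|J|\geq|I|$.
By Hall's theorem we may permute the coordinates of $\beta$ so that all $c_{ii}=0$.
Now $\alpha(z)=\beta(w)$ implies $w\leq z$ and $s(w)=s(z)$, so $w=z$.
By (rc), $\alpha(z)=\beta(z)$ is equivalent to $\beta(z)\preceq\alpha(z)$, and (\ref{eqn:compare}) finishes the proof.
\end{proof}

Put $\alpha_k(t)=\alpha(t\one_{[k]})$ and $\beta_k(t)=\beta(t\one_{[k]})$ for $0\leq k\leq n$ and $t\geq0$.

\begin{Lem}\label{lem:GG}
For some $\epsilon>0$, one skeleton contains all $\alpha_k(\epsilon)$ and $\beta_k(\epsilon)$.
\end{Lem}
\begin{proof}
Fix $\lambda>0$. By Lemma~\ref{lem:two}, $\alpha_k(\lambda)\wedge\beta_j(\lambda)$ is the join of
some number $d_{kj}$ of independent $x$-segments of positive length.
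Let $\epsilon>0$ be at most all these lengths.
For $0<t\leq\epsilon$, the element $\alpha_k(t)\wedge\beta_j(t)$ is the join of their truncations
by Lemma~\ref{lem:trunc}, so $r[x,\alpha_k(t)\wedge\beta_j(t)]=d_{kj}t$.
Since $r[\beta_{j-1}(t),\beta_j(t)]=t$, the difference $d_{kj}-d_{k,j-1}$ is $0$ or $1$.
As $d_{k0}=0$ and $d_{kn}=k$, the set $J_k=\{j\mid d_{kj}>d_{k,j-1}\}$ has $k$ elements.

For $j\in[n]$, let $k$ be least with $j\in J_k$.
One of the $d_{kj}$ segments of length $\epsilon$ below $\alpha_k(\epsilon)\wedge\beta_j(\epsilon)$,
say $p_j$, satisfies $p_j\wedge\beta_{j-1}(\epsilon)=x$.
Otherwise $\alpha_k(t)\wedge\beta_j(t)\preceq\beta_{j-1}(t)$ for small $t>0$, contrary to $d_{kj}>d_{k,j-1}$.
The segments $p_1,\dots,p_n$ are independent because $p_1\vee\dots\vee p_{j-1}\preceq\beta_{j-1}(\epsilon)$.
By (rc), $\beta_k(\epsilon)=\bigvee_{j\leq k}p_j$ and $\alpha_k(\epsilon)=\bigvee_{j\in J_k}p_j$ for all $k\geq1$.
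Apply Lemma~\ref{lem:skeleton}~(2).
\end{proof}

\begin{Lem}\label{lem:CO}
Suppose that $\alpha_k(\epsilon)\wedge\beta_{n-k}(\epsilon)=x$ for all $k$ and some $\epsilon>0$.
Then the maps $c_k(t)=\alpha_k(t)\wedge\beta_{n-k+1}(t)$ $(k\in[n])$ form a frame,
and its skeleton contains all $\alpha_k(t)$ and $\beta_k(t)$.
\end{Lem}
\begin{proof}
By (d3), $\alpha_k(t)\wedge\beta_{n-k}(t)=x$ for all $t$. By (rc), $\alpha_k(t)\vee\beta_{n-k}(t)=x+t$.
Hence $\alpha_{k-1}(t)\wedge c_k(t)=x$, and modularity gives $\alpha_{k-1}(t)\vee c_k(t)=\alpha_k(t)$.
So $[x,c_k(t)]$ and $[x,\alpha(te_k)]$ are both transposes of $[\alpha_{k-1}(t),\alpha_k(t)]$.
Therefore $c_k$ is a ray, the $c_k$ are independent, and $\alpha_k(t)=\bigvee_{i\leq k}c_i(t)$.
By (rc), $\beta_k(t)=\bigvee_{i>n-k}c_i(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Axiom (A1) is clear. Lemma~\ref{lem:two} gives (A3).
If two apartments meet, we may translate their skeletons so that $\alpha(0)=\beta(0)$,
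and Lemma~\ref{lem:overlap} gives (A2).

Two sectors at one point are induced by skeletons with $\alpha(0)=\beta(0)=x$.
For $z_1\geq\dots\geq z_n\geq0$ we have $\alpha(z)=\bigvee_k\alpha_k(z_k)$,
and $\alpha_k(t)=\alpha_k(\epsilon)\wedge(x+t)$ for $t\leq\epsilon$.
The image of a skeleton is a $\Lambda$-invariant sublattice, so Lemma~\ref{lem:GG} gives (GG).

Suppose that the two germs are opposite.
By (\ref{eqn:shift}), an element is determined by its orbit and its value of $v$.
So there are a skeleton $\gamma$ with $\gamma(0)=x$ and an $\epsilon>0$ such that
$\alpha_k(\epsilon)=\gamma(\epsilon\one_{[k]})$ and
$\beta_{n-k}(\epsilon)=\gamma(\epsilon\one_{[n]\setminus[k]})$ for all $k$.
Lemma~\ref{lem:CO} now gives an apartment containing both sectors.
Any apartment containing both sectors contains the orbits of all $c_k(t)$.
It therefore contains the apartment just found, and equals it by (A2). This proves (CO).
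\end{proof}

\subsection{Affine $\Lambda$-buildings $\Rightarrow$ $\Lambda$-uniform modular lattices}
Let $(X,\cA)$ be an affine $\Lambda$-building of type $A_{n-1}$.
For $p=f(z)$ and $q=f(w)$ put $\sigma(p,q)=s(w-z)+n\Lambda\in\Lambda/n\Lambda$.
By (A2) this does not depend on the chart $f$, and it is additive on triples in one apartment.
Fix $o\in X$ and put $\tau(p)=\sigma(o,p)$.
By Lemma~\ref{lem:building}~(3), any $p,q$ are joined by a finite sequence in one apartment
whose consecutive terms lie in an apartment with $o$.
Hence $\sigma(p,q)=\tau(q)-\tau(p)$. Define
\[
\cL(X)=\{(p,h)\in X\times\Lambda\mid h\in\tau(p)\},\qquad(p,h)+\lambda=(p,h+n\lambda).
\]
Another choice of $o$ shifts all heights $h$ by a constant.

A {\em lift} of a chart $f$ is a map $\hat f(z)=(f(z),h+s(z))$ on $\Lambda^n$, where $h\in\tau(f(0))$.
It is an equivariant bijection onto the part of $\cL(X)$ lying over $f(\bA)$.
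The set of lifts is closed under precomposition with translations and permutations.
If $\hat f(0)=\hat g(0)$, then (A2) shows that $\hat g^{-1}\circ\hat f$ is the restriction of a permutation.
Thus all transition maps preserve the order of $\Lambda^n$, and we may define
\[
\hat f(z)\preceq\hat f(w)\iff z\leq w ,
\]
using any lift whose image contains the two elements.

\begin{Thm}\label{thm:main2}
With this relation, $\cL(X)$ is a $\Lambda$-uniform modular lattice of uniform-rank $n$.
Its orbit set is $X$, and $\cA\subseteq\cA(\cL(X))$.
\end{Thm}

\begin{Lem}\label{lem:retraction}
For every lift $\hat f$ there is a map $\rho:\cL(X)\to\Lambda^n$ such that:
\begin{itemize}
\item[{\rm (1)}] $\rho\circ\hat f$ is the identity, and $Q\preceq Q'$ implies $\rho(Q)\leq\rho(Q')$.
\item[{\rm (2)}] $\rho(Q)\geq0$ implies $Q\succeq\hat f(0)$, and $\rho(Q)\leq0$ implies $Q\preceq\hat f(0)$.
\end{itemize}
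\end{Lem}
\begin{proof}
Let $\mu$ be the germ of $f|_C$.
Call a lift $\hat g$ {\em adapted} if $\hat g(0)=\hat f(0)$ and $g|_C$ has germ $\mu$.
Every apartment containing $\mu$ has an adapted lift.
The transition map between two adapted lifts is a permutation fixing some $C_\epsilon$ pointwise,
so it is the identity.
By Lemma~\ref{lem:building}~(2), the inverses of the adapted lifts combine to a map $\rho$ on all of $\cL(X)$.
Only its monotonicity needs proof.

Let $Q\preceq Q'$. In a lift containing both, pass from $Q$ to $Q'$ by raising one coordinate at a time,
and subdivide each move by Lemma~\ref{lem:building}~(3).
We obtain $Q=Q_0\preceq\dots\preceq Q_m=Q'$, where consecutive terms lie in the image of an adapted lift.
Hence $\rho(Q_{k-1})\leq\rho(Q_k)$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The relation is reflexive and antisymmetric.
Let $P\preceq Q\preceq R$, and apply Lemma~\ref{lem:retraction} to a lift with $\hat f(0)=P$.
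Then $0\leq\rho(Q)\leq\rho(R)$, so $P\preceq R$. Thus $\preceq$ is a partial order.

Given $P$ and $Q$, choose a lift with $P=\hat f(z)$, $Q=\hat f(w)$ and $\max(z,w)=0$.
If $R\succeq P,Q$, then $\rho(R)\geq\max(z,w)=0$, so $R\succeq\hat f(0)$.
Hence $P\vee Q=\hat f(0)$. Meets are treated dually.
So $\cL(X)$ is a lattice, and lifts are lattice embeddings.

Since any two elements lie in the image of a lift, the height $h$ is a valuation, and $\cL(X)$ is modular.
For the same reason $\Lambda$ acts by automorphisms, and (\ref{eqn:D}) holds with
$\delta(\hat f(z),\hat f(w))=\max_i(w_i-z_i)$.
By Lemma~\ref{lem:criterion}, each map $t\mapsto\hat f(te_i)$ is a ray.
The element $\hat f(0)+\lambda$ is the irredundant join of the $n$ elements $\hat f(\lambda e_i)$, which gives (U1).
If $[\hat f(0),\hat f(z)]$ is a segment, then it is a chain, so $z$ has at most one nonzero entry.
This gives (U2). Finally, every lift is a skeleton.
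\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA'\supseteq\cA$ be another atlas making $X$ a building.
By (A3) for $\cA$, both atlases define the same $\tau$ and the same order.
So $\cA'\subseteq\cA(\cL(X))$ by Theorem~\ref{thm:main2}.
With Theorem~\ref{thm:main1}, this shows that $\cA(\cL(X))$ is the unique maximal atlas containing $\cA$.
In particular, a building with maximal atlas is recovered from its lattice.

Conversely, let $\cL$ be $\Lambda$-uniform, and normalize $v$ to vanish at some element of the base orbit $o$.
By Lemmas~\ref{lem:skeleton} and~\ref{lem:two}, $\tau(x+\Lambda)=v(x)+n\Lambda$.
By (\ref{eqn:shift}), the map $x\mapsto(x+\Lambda,v(x))$ is an equivariant bijection $\cL\to\cL(\cL/\Lambda)$.
It carries skeletons to lifts, so it is an isomorphism by Lemma~\ref{lem:two}.
It follows also that $\cA(\cL)$ is maximal.
\end{proof}

\subsection{Local criteria and regular lattices}
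For particular groups the axioms can be weakened considerably.

\begin{Prop}\label{prop:local}
Let $\cL$ be a modular $\Lambda$-lattice.
\begin{itemize}
\item[{\rm (1)}] If $\Lambda$ is dense, every interval that is a chain is a segment.
\item[{\rm (2)}] If $\Lambda$ has countable cofinality, then {\rm (U1)} implies {\rm (U2)}.
\item[{\rm (3)}] If $\Lambda\subseteq\RR$ and {\rm (U1)} holds for one fixed $\lambda>0$, then $\cL$ is $\Lambda$-uniform.
\item[{\rm (4)}] If $\Lambda=\RR$, $\cL$ is complete, and {\rm (U1)} holds at each $x$ for some $\lambda=\lambda(x)>0$,
then $\cL$ is $\RR$-uniform.
\end{itemize}
\end{Prop}
\begin{proof}
(1). Suppose that $u\prec u'$ lie in a chain $[x,y]$ and $\delta(x,u)=\delta(x,u')=t$. Then $t>0$.
For $0<\epsilon\leq t$, the element $x\vee(u'-\epsilon)$ of the chain has $\delta$-value $t-\epsilon$, so it lies below $u$.
Thus $\delta(u,u')\leq\epsilon$ for all such $\epsilon$. Density gives $u'\preceq u$, a contradiction.

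In (2)--(4), condition (U0) holds.
For (3) and (4), note that $[x,y]$ lies in some $[x,x+k\lambda]$,
which is subdivided by translating a subdivision of $[x,x+\lambda]$.
We use the following extension step.
Let $p$ be an $x$-segment of length $\ell$, and let $p+\lambda$ be a finite join of $p$-segments.
By (d2), one of them, say $c$, has $\delta(x,c)=\ell+\lambda$.
Since $r[x,c]\leq\ell+\lambda$, Lemma~\ref{lem:criterion} shows that $c$ is an $x$-segment.
Countably many such steps prove (U2) in cases (2) and (3).

In case (4), take a maximal chain of $x$-segments containing $p$.
By the extension step it has no largest element.
If it is not a ray, it consists of elements $a(t)$ of length $t$, for $t$ in a bounded interval $[0,\ell)$.
The distance between $a(t)$ and $a(t')$ is $|t-t'|$, so $a(t)$ converges to some $q$ as $t\to\ell$.
By (d1), $\delta$ is continuous. Hence $a(t)\preceq q\preceq a(t)+(\ell-t)$ and $\delta(x,q)=\ell$.
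Therefore $r[x,q]\leq t+N(\ell-t)$, which tends to $\ell$ by Lemma~\ref{lem:rank}.
So $q$ is an $x$-segment by Lemma~\ref{lem:criterion}, contrary to maximality. This proves (U2).

It remains to prove (U1) in cases (3) and (4).
By Lemma~\ref{lem:rank}, $x+\lambda$ is the join of $m$ independent $x$-segments of length $\lambda$,
and $N(t)=mt$ on $[0,\lambda]$. As $N$ is additive and $\Lambda\subseteq\RR$, this holds for all $t$.
Extend the segments to rays $a_i$. They are independent by Lemma~\ref{lem:trunc},
so $\bigvee_ia_i(t)=x+t$ by (rc).
\end{proof}

\begin{Prop}\label{prop:Z}
The $\ZZ$-uniform modular lattices are exactly the uniform modular lattices with more than one element,
with $x+1=(x)^+$.
\end{Prop}
\begin{proof}
In a $\ZZ$-uniform lattice, $v$ is integer-valued, so intervals have finite rank.
Every cover of $x$ lies below $x+1$ by (d3), and segments of length $1$ are covers. So $x+1=(x)^+$.
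Conversely, in a uniform modular lattice with more than one element we have $x\prec(x)^+$,
and the orbits of $(\cdot)^+$ are cofinal~\cite[Section 3.1]{Hirai}.
So it is a $\ZZ$-lattice, and Proposition~\ref{prop:local}~(3) applies with $\lambda=1$.
\end{proof}

Both parts of Theorem~\ref{thm:regular} rest on the next lemma.

\begin{Lem}\label{lem:regular}
Let $\cL$ be an $n$-regular modular $\Lambda$-lattice and $\lambda>0$.
Let $p_1,\dots,p_n$ be independent over $x$, with $\delta(x,p_i)>\lambda$ for all $i$.
Then each $[x,p_i]$ is a chain, and $x+\lambda=\bigvee_i(p_i|_\lambda)$.
\end{Lem}
\begin{proof}
Suppose that $u,u'\in[x,p_i]$ are incomparable.
By (m3), $u$, $u'$ and the elements $(u\wedge u')\vee p_j$ $(j\neq i)$ are independent over $u\wedge u'$
and strictly above it. This gives degree at least $n+1$, which is impossible.

Put $q=\bigvee_i(p_i|_\lambda)$. By (m3), the $n$ elements $q\vee p_i$ are independent over $q$ and strictly above it.
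By Lemma~\ref{lem:trunc}~(1), their join meets $x+\lambda$ in $q$.
Since $q$ has degree $n$, we must have $x+\lambda=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Necessity in both parts follows from Section~\ref{subsec:segments} and Proposition~\ref{prop:Z}.

(1). Given $x$, choose independent $p_1,\dots,p_n\succ x$ and $0<\lambda<\min_i\delta(x,p_i)$.
By Lemma~\ref{lem:regular} and Proposition~\ref{prop:local}~(1), $x+\lambda$ is a join of $n$ $x$-segments.
So $\cL$ is $\RR$-uniform by Proposition~\ref{prop:local}~(4), and its uniform-rank is its degree $n$.

For any $\RR$-uniform $\cL$, the bijection $x\mapsto(x+\RR,v(x))$ onto $(\cL/\RR)\times\RR$ is bi-Lipschitz,
because on each skeleton it compares two fixed norms on $\RR^n$.
Thus $\cL$ is complete if and only if its building is complete. Now apply Theorem~\ref{thm:main}.

(2). Write $x+1=\varphi(x)$.
By regularity, $(x)^+$ exists and is the join of any $n$ independent covers of $x$.
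By (m4), if $u$ is a meet of finitely many lower covers of $y$, then $y$ is a join of covers of $u$,
so $[u,y]$ has rank at most $n$.
Hence the meet $(y)^-$ of all lower covers of $y$ exists, and $[(y)^-,y]$ has rank at most $n$.
Both operators preserve the order, by (m1).
By (m4), $((x)^+)^-\preceq x$, and equality follows by comparing ranks.
It therefore suffices to show that $(\cdot)^+$ is surjective.

Let $p_1,\dots,p_n\succ x$ be independent. We show that any one of them, say $p_1$, can be enlarged.
Put $b=\bigvee_{j\geq2}p_j$.
The interval $[x,b]$ does not contain $n$ independent covers of $x$, since $p_1$ could be added to them.
So its transpose $[p_1,p_1\vee b]$ does not contain $n$ independent covers of $p_1$.
Hence some cover $p'$ of $p_1$ is not below $p_1\vee b$, and then $p'\wedge b=p_1\wedge b=x$.
Thus $p'$ can replace $p_1$.
Since $[x,x+1]$ has finite rank, repeating this makes $\delta(x,p_i)>1$ for all $i$.

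By Lemma~\ref{lem:regular}, $x+1$ is the join of the independent elements $q_i=p_i|_1$,
and $q_i\succ x$ by (d3).
Choose $q_i'\succeq x$ covered by $q_i$, and put $w=\bigvee_iq_i'$.
By (m1) and (m3), the elements $w\vee q_i$ are $n$ independent covers of $w$, with join $x+1$.
So $\varphi(x)=(w)^+$. As $\varphi$ is surjective, so is $(\cdot)^+$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{The axiom on rays.}
Suppose that $\Lambda$ does not have countable cofinality. We show that (U1) does not imply (U2).
Let $T_0=\{o\}$. Obtain $T_{k+1}$ from $T_k$ by attaching, at every point and for every $\lambda>0$,
two new copies of $[0,\lambda]$ by an endpoint.
The union $T$ is a $\Lambda$-tree~\cite{Chiswell}, with metric $d$.
Along a geodesic ray from $o$, the least $k$ with the current point in $T_k$ would be nondecreasing.
By the assumption on $\Lambda$ it would be eventually constant,
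so the ray would end inside one attached interval. Thus $T$ contains no ray.

Let $\cL=\{(p,h)\in T\times\Lambda\mid h-d(o,p)\in2\Lambda\}$,
with $(p,h)\preceq(q,k)$ if $d(p,q)\leq k-h$, and $(p,h)+\lambda=(p,h+2\lambda)$.
Incomparable elements $(p,h)$ and $(q,k)$ have join $(m,l)$,
where $2l=h+k+d(p,q)$ and $m$ is the point between $p$ and $q$ at distance $l-h$ from $p$. Meets are dual.
So the height is a valuation, and $\cL$ is a modular $\Lambda$-lattice with
$2\delta((p,h),(q,k))=d(p,q)+k-h$.
Every $p$ is the midpoint of a geodesic $[q,q']$ of length $2\lambda$.
Then $(p,h)+\lambda$ is the join of $(q,h+\lambda)$ and $(q',h+\lambda)$,
which are $(p,h)$-segments by Lemma~\ref{lem:criterion}. So (U1) holds.
If (U2) held, a skeleton would give a geodesic line in $T$, because $d(p,q)=\delta(x,y)+\delta(y,x)$
for $x=(p,h)$ and $y=(q,k)$. Hence (U2) fails.

\paragraph{The hypotheses of Theorem~\ref{thm:regular}.}
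The open strip $\{z\in\RR^2\mid|z_1-z_2|<1\}$ is a $2$-regular modular $\RR$-lattice that is not complete.
The closed strip is complete, but its boundary points have degree $1$.
Neither contains a skeleton, so neither is $\RR$-uniform.
In the discrete case, $\ZZ_+^n$ is $n$-regular and not uniform, so the automorphism $\varphi$ is needed.

\end{document}
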